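\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Rad}{\mathrm{Rad}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Unconditional subsequences of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every basic sequence $(x_i)$ in a UMD space, and in particular every Schauder basis of $L_p$ for $1<p<\infty$, has an unconditional subsequence $(x_{n_k})$ with $n_k\le Ck^C$. A basic sequence of length $N$ has an unconditional subsequence of length $N^\gamma$. The unconditional constant can be taken arbitrarily close to the UMD constant of the space.

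We also find, up to a factor $N^\eps$, the largest density at which sums over a subsequence can be guaranteed to be dominated by their Rademacher averages. As an application we obtain a form of Bourgain's $\Lambda(p)$ theorem that requires neither boundedness nor orthogonality.
\end{abstract}

\section{Introduction}

The subject of this article is the inequality
\begin{equation}\label{eq:unc}
\max_{\theta_i=\pm1}\Big\|\sum_{i\in S}\theta_ia_ix_i\Big\|\le C\Big\|\sum_{i\in S}a_ix_i\Big\|,
\end{equation}
in which $(x_i)$ is a given sequence of unit vectors in a Banach space $X$, and $S$ is a set of indices that we may choose. If \eqref{eq:unc} holds for every finitely supported $(a_i)$, then $(x_i)_{i\in S}$ is called $C$-unconditional. The problem is to decide how large $S$ can be.

When $X$ has an unconditional basis and $(x_i)$ is weakly null, the gliding hump argument \cite{BP} produces an infinite $S$. In any space, a weakly null sequence admits arbitrarily large finite sets $S$, by Ramsey's theorem \cite{BS}. Neither argument gives a polynomial bound on the indices.

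The trigonometric system in $L_p$, $p>2$, shows what such a bound involves. There, \eqref{eq:unc} says that $S$ is a $\Lambda(p)$ set. Littlewood--Paley theory allows one frequency in each dyadic block, and so gives $\log N$ frequencies out of $N$. The correct order is $N^{2/p}$. This is due to Rudin \cite{Ru} for even $p$, and to Bourgain \cite{Bo} for all $p>2$ and all uniformly bounded orthonormal systems.

Talagrand \cite{Ta} extended Bourgain's theorem to smooth Banach spaces (see also \cite[Section 19.3]{Tbook}). In a space with a $2$-smooth norm, his result says roughly the following: if $N$ unit vectors satisfy $\|\sum a_ix_i\|\le K\|a\|_2$, then a random set $S$ of density about $N^{-\eps}K^{-2}$ satisfies
\begin{equation}\label{eq:tal}
\Big\|\sum_{i\in S}a_ix_i\Big\|\le C(X,\eps)\|a\|_2 .
\end{equation}
There is an analogous statement for $\ell_s$ norms. Recently, Burstein, Iosevich and Krause \cite{BIK} proved Bourgain's theorem by greedy approximation.

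These theorems compare a sum with a {\it symmetric} norm of its coefficients. They lead to \eqref{eq:unc} only if the matching lower bound is known for another reason, such as orthogonality. For a general basis of $L_p$ there is no such lower bound: some sets of vectors behave like the unit vectors of $\ell_2$, others like those of $\ell_p$, and the size of a coefficient says little about its contribution to the norm. Thus the question that remains is whether polynomial density is a feature of Hilbertian systems, or whether every basis has an unconditional subsequence of polynomial growth. We know of no earlier treatment of this question for general bases, even in $L_p$ with $p\ne2$.

Our main result answers it in every UMD space. Here $\beta(X)$ is the UMD constant of $X$, defined in Section \ref{sec:pre}.

\vskip0.3cm
\noindent{\bf Theorem A.} {\it Let $X$ be a UMD space, $\eps>0$ and $K_0\ge1$. There are $\gamma>0$ and $n_0$, depending only on $X$, $\eps$ and $K_0$, with the following property. If $(x_i)_{i=1}^N$, $N\le\infty$, is a normalized basic sequence in $X$ with basis constant at most $K_0$, then there is a set $S$ for which $(x_i)_{i\in S}$ is $(\beta(X)+\eps)$-unconditional and
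$$
|S\cap\{1,\dots,n\}|\ge n^\gamma\qquad\text{for every integer } n_0\le n\le N.
$$}

In particular, if $N=\infty$, the $k$-th element of $S$ is at most $n_0+k^{1/\gamma}$. Uniform convexity cannot replace the UMD property. Indeed, Ferenczi's uniformly convex space \cite{Fe} contains no infinite unconditional sequence at all.

The proof rests on a structural property of a random set of indices. Put
$$
\tn{a}=\max_{\theta_i=\pm1}\Big\|\sum_i\theta_ia_ix_i\Big\|.
$$
The only information on $(x_i)$ that we need is that, for some $1\le r<\infty$,
\begin{equation}\label{eq:weak}
\Big(\sum_i|\psi(x_i)|^r\Big)^{1/r}\le K\|\psi\|\qquad\text{for every }\psi\in X^*.
\end{equation}
Every normalized basic sequence in a UMD space satisfies such an estimate. The next theorem says that any sum over the random set obeys the martingale transform inequality once an exceptional set of terms is removed. That set can be made small for any weights one prescribes.

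\vskip0.3cm
\noindent{\bf Theorem B.} {\it Let $(x_i)_{i=1}^N$, $N\le\infty$, be unit vectors in a UMD space $X$ that satisfy \eqref{eq:weak}. Let $b>\beta(X)$, $0<\eta\le1/2$ and $\gamma=\eta/(10r)$. There is $i_0=i_0(X,b,\eta,r,K)$ with the following property. Form $S$ by selecting each index $i\ge i_0$ independently with probability $i^{\gamma-1}$. Then, with probability at least $3/4$, for every finite $I\subset S$, every $a\in\R^I$, all signs $(\theta_i)_{i\in I}$ and all weights $w\in[0,\infty)^I$, there is $B\subset I$ such that $\sum_{i\in B}w_i\le\eta\sum_{i\in I}w_i$ and
\begin{equation}\label{eq:B}
\Big\|\sum_{i\in I\setminus B}\theta_ia_ix_i\Big\|\le b\Big\|\sum_{i\in I\setminus B}a_ix_i\Big\|+\eta\tn{a}.
\end{equation}}

The freedom to choose $w$ is what replaces symmetry. By the minimax theorem, it yields a random exceptional set that contains any given index with probability at most $\eta$. In a space of finite cotype, such a set carries only a small part of the norm.

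The exponent in Theorem A is small. For one half of unconditionality we can find the right exponent. Let $(\xi_i)$ be independent symmetric signs and set
$$
\Rad(a)=\Big(\E\Big\|\sum_i\xi_ia_ix_i\Big\|^2\Big)^{1/2}.
$$
Unconditionality amounts to the equivalence of $\|\sum a_ix_i\|$ and $\Rad(a)$. The upper estimate alone is known as random unconditional divergence \cite{LAT}.

\vskip0.3cm
\noindent{\bf Theorem C.} {\it Let $X$ be a UMD space of type $s\in(1,2]$, and let $1/s+1/s'=1$. Let $N\ge2$, $K\ge1$, and assume that the nonzero vectors $x_1,\dots,x_N\in X$ satisfy
\begin{equation}\label{eq:K}
\Big\|\sum_{i=1}^Na_ix_i\Big\|\le K\,\Rad(a)\qquad\text{for every }a\in\R^N.
\end{equation}
Let $0<\eps<1$, and form $S$ by selecting each index independently with probability $N^{-\eps}K^{-s'}$. Then, with probability at least $1-1/N$, every $a$ supported on $S$ satisfies
$$
\Big\|\sum_{i\in S}a_ix_i\Big\|\le\frac{C(X,s)}{\eps}\,\Rad(a).
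$$}

For $s=2$ this is the density in \eqref{eq:tal}, with $\Rad(a)$ in place of $\|a\|_2$ in both the hypothesis and the conclusion. We will see that the factor $K^{-s'}$ cannot be improved, however $S$ is chosen.

Several ingredients of the proofs are known. Ordering the terms by size, and testing each against a functional built from the preceding ones, is an idea of Bourgain \cite{Bo}. A union bound over the discrete histories of a greedy procedure is used in \cite{BIK}. We take the functionals to be supergradients of Burkholder's function \cite{Bu2}, rather than gradients of a smooth norm.

Section \ref{sec:pre} collects the facts on UMD spaces that we use. Theorem B is proved in Section \ref{sec:exc}, Theorem A in Section \ref{sec:unc} and Theorem C in Section \ref{sec:one}. Section \ref{sec:app} contains applications.

\section{Preliminaries}\label{sec:pre}

All Banach spaces are real and all logarithms are natural. The letters $c$ and $C$ denote positive constants that may differ between formulas, while $\kappa_0$ and $\kappa_1$ are fixed once they are introduced. For a vector $a$ and a set $B$, we write $a1_B$ for the restriction of $a$ to $B$. By convexity, neither $\tn{a}$ nor $\Rad(a)$ increases if the coordinates of $a$ are multiplied by numbers in $[-1,1]$. In particular, both dominate $\max_i|a_i|\|x_i\|$.

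For $1<p<\infty$, let $\beta_p(X)$ be the best constant in
$$
\Big\|\sum_k\theta_kd_k\Big\|_{L_p(X)}\le\beta_p(X)\Big\|\sum_kd_k\Big\|_{L_p(X)},
$$
where $(d_k)$ is a finite $X$-valued martingale difference sequence and $\theta_k=\pm1$. The space is UMD if these constants are finite, and we put $\beta(X)=\inf_p\beta_p(X)$. By Burkholder's theorem \cite{Bu1} and Fubini's theorem,
\begin{equation}\label{eq:Lp}
\beta(L_p)\le\max\{p-1,1/(p-1)\}.
\end{equation}

A UMD space has an equivalent uniformly convex norm, and it has some type $s>1$ and some cotype $q<\infty$ (see \cite{HNVW,Pi}). The last two properties mean that
$$
C_q^{-1}\Big(\sum_j\|y_j\|^q\Big)^{1/q}\le\Big(\E\Big\|\sum_j\xi_jy_j\Big\|^2\Big)^{1/2}\le T_s\Big(\sum_j\|y_j\|^s\Big)^{1/s}
$$
for all finite families $(y_j)$ in $X$. We also need a theorem of Gurarii and Gurarii \cite{GG} and James \cite{Ja}.

\begin{Theorem}\label{thm:GJ}
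Let $X$ have an equivalent uniformly convex norm, and let $K_0\ge1$. There are $1<r<\infty$ and $K$, depending only on $X$ and $K_0$, such that every normalized basic sequence in $X$, finite or infinite, with basis constant at most $K_0$ satisfies $\|\sum a_ix_i\|\le K\|a\|_{r/(r-1)}$. Equivalently, it satisfies \eqref{eq:weak}.
\end{Theorem}

The next lemma describes Burkholder's function \cite{Bu2}. We include the proof because we need the bound on the supergradients.

\begin{Lemma}\label{lem:U}
Let $1<p<\infty$ and $b>\beta_p(X)$. There are a function $U:X\times X\to\R$, functionals $\psi_{x,y,\theta}\in X^*$ and a constant $\kappa_0=\kappa_0(X,p,b)$ such that, for all $x,y,z\in X$ and $\theta=\pm1$,
\begin{description}
\item{1.} $U(0,0)=0$ and $U(x,y)\ge\|y\|^p-b^p\|x\|^p$;
\item{2.} $U(x+z,y+\theta z)\le U(x,y)+\psi_{x,y,\theta}(z)$;
\item{3.} $\|\psi_{x,y,\theta}\|\le\kappa_0\max\{\|x\|,\|y\|\}^{p-1}$.
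\end{description}
\end{Lemma}

\proof Define
$$
U(x,y)=\sup\E\Big(\Big\|y+\sum_k\theta_kd_k\Big\|^p-b^p\Big\|x+\sum_kd_k\Big\|^p\Big).
$$
The supremum is over all signs and all finite sequences of simple, mean-zero martingale differences. The first assertion follows from the definition of $\beta_p=\beta_p(X)$ and from the choice $d_k=0$.

If $t=\|x+\sum d_k\|_{L_p(X)}$, the expectation above is at most
$$
(\|y\|+\beta_p\|x\|+\beta_pt)^p-b^pt^p.
$$
Since $b>\beta_p$, it follows that $|U(x,y)|\le C\max\{\|x\|,\|y\|\}^p$.

The function $h(z)=U(x+z,y+\theta z)$ is concave. Indeed, let $z=\lambda_1z_1+\lambda_2z_2$ be a convex combination. Let $d_1=z_j-z$ on an event $\Omega_j$ of probability $\lambda_j$, and let $\theta_1=\theta$. Continue on $\Omega_1$ with a sequence that almost attains $h(z_1)$, using zero differences on $\Omega_2$. Then do the same on $\Omega_2$ for $h(z_2)$. This gives $h(z)\ge\lambda_1h(z_1)+\lambda_2h(z_2)$.

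A concave function that is bounded on bounded sets is continuous. By the Hahn--Banach theorem, $h$ has a supergradient $\psi=\psi_{x,y,\theta}$ at $0$, which is the second assertion. If $\|x\|,\|y\|,\|z\|\le R$, then $-\psi(z)\le h(0)-h(z)\le2C(2R)^p$. This proves the third.
\endproof

\section{Bounding the exceptional set}\label{sec:exc}

Here we prove Theorem B. The terms of a sum are added one at a time, and a term is skipped if the current supergradient is large on it. By \eqref{eq:weak}, only a few indices can be skipped at any given moment. We show that a sparse random set cannot supply such indices often.

Fix $p$ with $\beta_p(X)<b$, and let $U$ and $\psi_{x,y,\theta}$ be given by Lemma \ref{lem:U}. Put
$$
\delta_i=i^{\gamma-1},\qquad t_i=i^{-2\gamma}.
$$
The integer $i_0\ge2$ will be chosen below.

\begin{Definition}
A letter is a triple $(i,\alpha,\theta)$, where $i\ge i_0$ is an index, $\alpha\in[-1,1]$ is an integer multiple of $t_i$, and $\theta=\pm1$. A word is a finite sequence of letters $(i_l,\alpha_l,\theta_l)_{l=1}^u$ with distinct indices.

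To read a word, start from $f_0=g_0=0$. At step $l$ put $\psi_l=\psi_{f_{l-1},g_{l-1},\theta_l}$. If $|\psi_l(x_{i_l})|\le t_{i_l}\|\psi_l\|$, the $l$-th letter is accepted, and
$$
f_l=f_{l-1}+\alpha_lx_{i_l},\qquad g_l=g_{l-1}+\theta_l\alpha_lx_{i_l},\qquad\chi_l=0.
$$
Otherwise it is rejected, and $f_l=f_{l-1}$, $g_l=g_{l-1}$, $\chi_l=1$.
\end{Definition}

This procedure is deterministic and does not refer to $S$. Also, $\chi_l$ depends only on the first $l$ letters.

\begin{Lemma}\label{lem:words}
If $i_0$ is large enough in terms of $\eta$, $r$ and $K$, then with probability at least $8/9$, every word whose indices belong to $S$ satisfies
\begin{equation}\label{eq:words}
\sum_{l=1}^u(\chi_l-\eta)\log i_l\le0.
\end{equation}
\end{Lemma}

\proof Give a word $W$ the weight
$$
Z(W)=\prod_{l=1}^u\delta_{i_l}\,i_l^{(\chi_l-\eta)/2}.
$$
If $W$ violates \eqref{eq:words}, the probability that all its indices are selected is $\prod_l\delta_{i_l}\le Z(W)$. It therefore suffices to show that the nonempty words have total weight at most $1/9$.

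Fix a word, possibly empty, and sum the new factor in $Z$ over all ways of appending one letter. For given $i$ and $\theta$ there are at most $3i^{2\gamma}$ values of $\alpha$. Since $3\gamma\le3\eta/10$, the accepted letters contribute at most
$$
6\sum_{i\ge i_0}i^{3\gamma-1-\eta/2}\le6\sum_{i\ge i_0}i^{-1-\eta/5}.
$$

Next, fix $\theta$. The functional $\psi$ that tests the new letter does not depend on $i$ or $\alpha$. If $\psi=0$, nothing is rejected. Otherwise, a rejected index satisfies $1\le i^{2\gamma r}(|\psi(x_i)|/\|\psi\|)^r$. Since $3\gamma+2\gamma r\le\eta/2\le1/4$, \eqref{eq:weak} shows that the rejected letters with this sign contribute at most
$$
3\sum_{i\ge i_0}i^{3\gamma+2\gamma r-1/2}\Big(\frac{|\psi(x_i)|}{\|\psi\|}\Big)^r\le3K^ri_0^{-1/4}.
$$

For large $i_0$, the sum over all letters is thus at most $1/10$. By induction, the words of length $u$ have total weight at most $10^{-u}$, and $\sum_{u\ge1}10^{-u}=1/9$.
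\endproof

\noindent{\bf Proof of Theorem B.} Choose $\tau>0$ with $(1+b)\tau+(\kappa_0\tau)^{1/p}\le\eta$. Since $\E\sum_{i\in S}t_i\le\sum_{i\ge i_0}i^{-1-\gamma}$, we may increase $i_0$ so that
\begin{equation}\label{eq:tau}
\sum_{i\in S}t_i\le\tau
\end{equation}
with probability at least $9/10$. Hence, with probability at least $3/4$, both \eqref{eq:tau} and the conclusion of Lemma \ref{lem:words} hold. Fix such a set $S$.

Let $I$, $a$, $\theta$ and $w$ be given. We may assume that $\tn{a}=1$, so that $|a_i|\le1$. Round each $a_i$ towards zero to a multiple $a_i'$ of $t_i$. Then $\tn{a'}\le1$ and $\sum_{i\in I}|a_i-a_i'|\le\tau$.

Enumerate $I$ as $i_1,\dots,i_u$ so that $c_l=w_{i_l}/\log i_l$ is non-increasing, and put $c_{u+1}=0$. Read the word $(i_l,a'_{i_l},\theta_{i_l})_{l=1}^u$, and let $B$ be the set of rejected indices. Every initial segment of this word satisfies \eqref{eq:words}. Summing by parts,
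$$
\sum_{i\in B}w_i-\eta\sum_{i\in I}w_i=\sum_{k=1}^u(c_k-c_{k+1})\sum_{l=1}^k(\chi_l-\eta)\log i_l\le0.
$$

It remains to verify \eqref{eq:B}. For every $l$ we have $\|f_l\|,\|g_l\|\le\tn{a'}\le1$, and so $\|\psi_l\|\le\kappa_0$. By Lemma \ref{lem:U}, an accepted letter with index $i$ increases the value of $U$ by at most $\kappa_0t_i$. A rejected letter does not change it. Therefore
$$
\|g_u\|^p-b^p\|f_u\|^p\le U(f_u,g_u)\le\kappa_0\tau,
$$
and $\|g_u\|\le b\|f_u\|+(\kappa_0\tau)^{1/p}$. Here $f_u=\sum_{I\setminus B}a_i'x_i$ and $g_u=\sum_{I\setminus B}\theta_ia_i'x_i$. Replacing $a'$ by $a$ costs at most $(1+b)\tau$, and \eqref{eq:B} follows.
\endproof

\section{From a small exceptional set to unconditionality}\label{sec:unc}

To use Theorem B we must turn smallness in every weight into smallness in norm. The second half of the next proof is a special case of the fact that a lattice with a lower $q$-estimate has nontrivial concavity \cite[Section 1.f]{LT}.

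\begin{Lemma}\label{lem:small}
Let $X$ have cotype $q<\infty$, let $I$ be finite and let $0<\eta\le1/2$. Let ${\cal B}$ be a family of subsets of $I$ such that, for every $w\in[0,\infty)^I$, some $B\in{\cal B}$ satisfies $\sum_{i\in B}w_i\le\eta\sum_{i\in I}w_i$. Then for every $a\in\R^I$ there is $B\in{\cal B}$ with
$$
\tn{a1_B}\le\kappa_1\eta^{1/q}\tn{a},
$$
where $\kappa_1$ depends only on $q$ and $C_q$.
\end{Lemma}

\proof Assume that $\tn{a}=1$. By the minimax theorem for finite games, there is a random element $B$ of ${\cal B}$ with $Pr(i\in B)\le\eta$ for every $i\in I$. Let $\varphi(t)$ be the supremum of $\E\tn{a1_B}$ over {\it all} random subsets $B$ of $I$ with $\max_iPr(i\in B)\le t$. It is enough to show that $\varphi(\eta)\le\kappa_1\eta^{1/q}$.

First, let $A_1,\dots,A_k$ be disjoint subsets of $I$. Choose signs for which the vectors $y_j=\sum_{i\in A_j}\theta_ia_ix_i$ satisfy $\|y_j\|=\tn{a1_{A_j}}$. Every sum $\sum_j\pm y_j$ has norm at most $1$. By cotype and H\"older's inequality,
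\begin{equation}\label{eq:lower}
\frac1k\sum_{j=1}^k\tn{a1_{A_j}}\le C_qk^{-1/q}.
\end{equation}

Now let $0<t\le1/2$ and $k=\lfloor1/(2t)\rfloor$, so that $k\ge1/(4t)$. Let $B_1,\dots,B_k$ be independent copies of a random set that is admissible for $\varphi(t)$. The sets $A_j=B_j\setminus\bigcup_{l<j}B_l$ are disjoint, and
$$
Pr(i\in B_j\setminus A_j)\le kt^2\le t/2.
$$
Split $B_j$ into $A_j$ and $B_j\setminus A_j$, average over $j$ and apply \eqref{eq:lower}. This gives
$$
\varphi(t)\le C_q(4t)^{1/q}+\varphi(t/2).
$$
Since $\varphi(t)\le|I|t$ tends to $0$ with $t$, iteration proves the claim with $\kappa_1=4^{1/q}C_q/(1-2^{-1/q})$.
\endproof

By Theorem \ref{thm:GJ}, Theorem A is a special case of the following statement.

\begin{Theorem}\label{thm:main}
For every UMD space $X$ and every $\eps>0$ there is $c=c(X,\eps)>0$ with the following property. Let $(x_i)_{i=1}^N$, $N\le\infty$, be unit vectors in $X$ that satisfy \eqref{eq:weak}. Then there is a set $S$ for which $(x_i)_{i\in S}$ is $(\beta(X)+\eps)$-unconditional and
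$$
|S\cap\{1,\dots,n\}|\ge n^{c/r}\qquad\text{for every integer }n_0\le n\le N,
$$
where $n_0=n_0(X,\eps,r,K)$.
\end{Theorem}

\proof Let $b=\beta(X)+\eps/2$. Choose $\eta=\eta(X,\eps)\le1/2$ so small that
$$
\rho=\eta+(1+b)\kappa_1\eta^{1/q}
$$
satisfies $\rho<1$ and $b/(1-\rho)\le\beta(X)+\eps$. Put $c=\eta/10$, so that $\gamma=c/r\le1/20$. Let $S$ be the random set of Theorem B.

The mean of $|S\cap\{1,\dots,n\}|$ is at least $(n^\gamma-i_0^\gamma)/\gamma$, which exceeds $2n^\gamma$ for large $n$. For such $n$, Chernoff's inequality gives
$$
Pr\big(|S\cap\{1,\dots,n\}|<n^\gamma\big)\le\exp(-n^\gamma/4).
$$
Choose $n_0$ so that these bounds sum to at most $1/4$ over $n\ge n_0$. With probability at least $1/2$, the set $S$ has the required size and satisfies the conclusion of Theorem B. Fix such a set.

Let $a$ be supported on a finite $I\subset S$, and let $\theta$ attain the maximum in the definition of $\tn{a}$. Let ${\cal B}$ consist of the sets $B\subset I$ that satisfy \eqref{eq:B} for this $a$ and $\theta$. By Theorem B, Lemma \ref{lem:small} applies to ${\cal B}$. For the set $B$ that it provides,
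\begin{align*}
\tn{a}&\le\Big\|\sum_{i\in I\setminus B}\theta_ia_ix_i\Big\|+\tn{a1_B}\\
&\le b\Big\|\sum_{i\in I}a_ix_i\Big\|+(1+b)\tn{a1_B}+\eta\tn{a}
\le b\Big\|\sum_{i\in I}a_ix_i\Big\|+\rho\tn{a}.
\end{align*}
This is \eqref{eq:unc} with $C=b/(1-\rho)$.
\endproof

\subsection{Optimality}

An assumption of the form \eqref{eq:weak} cannot be avoided. By Theorem \ref{thm:GJ}, every normalized unconditional sequence in a UMD space satisfies it for some $r$. Thus a normalized sequence in a UMD space has an unconditional subsequence of polynomial growth if and only if some subsequence of polynomial growth satisfies \eqref{eq:weak} for some $r$ and $K$.

The order $1/r$ of the exponent is correct, even in Hilbert space. To see this we use the classical example of the moment curve. Let $r=2k$, let $\ell>k$ be a prime, and regard $\mathbb{C}^\ell$ as a real Hilbert space. For each of the $N=\ell^k$ polynomials $P$ over $\mathbb{Z}/\ell\mathbb{Z}$ of degree at most $k$ with $P(0)=0$, put
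$$
x_P=\ell^{-1/2}\big(e^{2\pi iP(t)/\ell}\big)_{t\in\mathbb{Z}/\ell\mathbb{Z}}.
$$
By Newton's identities, the first $k$ power sums determine a $k$-tuple of residues up to order. Expanding the power and summing over $P$ gives
$$
\sum_P|\langle y,x_P\rangle|^{2k}\le k!\,\|y\|_2^{2k}.
$$
So \eqref{eq:weak} holds with $K=\sqrt k$, but at most $2N^{2/r}$ of these vectors are linearly independent.

We do not determine the best value of $c(X,\eps)$.

\section{A one-sided estimate at the optimal density}\label{sec:one}

In Section \ref{sec:exc} the order of the terms was fixed in advance, and most of them had to be accepted. For Theorem C it is enough to accept a fraction of order $\eps$. We may then pick each term from a large pool of candidates, and this is what permits a denser set.

Throughout this section we assume \eqref{eq:K}. Rescaling the vectors affects neither the hypothesis nor the conclusion of Theorem C, so we take $\|x_i\|=1$. The first step is to split the coordinates of a functional into a short list of large ones and a remainder that is uniformly small.

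\begin{Lemma}\label{lem:list}
For every $\psi\in X^*$, every integer $m\ge1$ and every $D\ge1$, there is $L\subset\{1,\dots,N\}$ with $|L|\le Dm$ such that
\begin{equation}\label{eq:list}
\sum_{i\in R}|a_i\psi(x_i)|\le KT_sD^{-1/s'}\|\psi\|
\end{equation}
whenever $|R|=m$, $R\cap L=\emptyset$ and $\Rad(a)\le1$.
\end{Lemma}

\proof Call a set $R$ of cardinality $m$ heavy if \eqref{eq:list} fails for some $a$ with $\Rad(a)\le1$. Let $R_1,\dots,R_k$ be a maximal family of disjoint heavy sets, and let $L$ be their union. We must show that $k\le D$, and we may assume that $k\ge1$.

Choose a witness $a^{(j)}$ for $R_j$ that is supported on $R_j$ and satisfies $a_i^{(j)}\psi(x_i)\ge0$ for all $i$. Put $a=\sum_ja^{(j)}$. The random vectors $Y_j=\sum_i\xi_ia_i^{(j)}x_i$ are independent and symmetric. By type $s$ and Minkowski's inequality,
$$
\Rad(a)\le T_s\Big(\E\Big(\sum_j\|Y_j\|^s\Big)^{2/s}\Big)^{1/2}\le T_sk^{1/s}.
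$$
Hence, by \eqref{eq:K},
$$
kKT_sD^{-1/s'}\|\psi\|<\psi\Big(\sum_ia_ix_i\Big)\le KT_sk^{1/s}\|\psi\|,
$$
and so $k<D$.
\endproof

\noindent{\bf Proof of Theorem C.} Apply Lemma \ref{lem:U} with $p=2$ and $b=2\beta_2(X)$. For $v\in\R^N$ put $f_v=\sum v_ix_i$ and $Y_v=\sum\xi_iv_ix_i$. With one more independent sign $\xi$, define
$$
\Phi(v)=\E\,U(Y_v,f_v),\qquad\psi_v=\E\,\xi\psi_{Y_v,f_v,\xi}.
$$
Then $\Phi(0)=0$ and
\begin{equation}\label{eq:Phi}
\Phi(v)\ge\|f_v\|^2-b^2\Rad(v)^2,\qquad\|\psi_v\|\le\kappa_0(\Rad(v)+\|f_v\|).
\end{equation}
If $v_i=0$, the second part of Lemma \ref{lem:U}, with $z=\xi_i\alpha x_i$ and $\theta=\xi_i$, gives
\begin{equation}\label{eq:step}
\Phi(v+\alpha e_i)\le\Phi(v)+\alpha\psi_v(x_i).
\end{equation}

We first describe the event on which the estimate holds. Let $\delta=N^{-\eps}K^{-s'}$ and
$$
D=K^{s'}N^{\eps/2},\qquad h=\lceil4/\eps\rceil,\qquad m_u=h(u+1).
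$$
Let $V_u$ be the set of vectors in $[-1,1]^N$ that have exactly $u$ nonzero coordinates, all multiples of $1/N$. Then $|V_u|\le(2N^2)^u\le N^{3u}$. For $v\in V_u$, let $L_v$ be the set given by Lemma \ref{lem:list} for $\psi_v$, $m_u$ and $D$. These sets do not depend on $S$, and
$$
Pr(|S\cap L_v|\ge3m_u)\le(e\delta D/3)^{3m_u}\le N^{-3\eps m_u/2}\le N^{-6(u+1)}.
$$
By the union bound, with probability at least $1-1/N$,
\begin{equation}\label{eq:event}
|S\cap L_v|<3m_u\qquad\text{for all }u\ge0\text{ and }v\in V_u.
\end{equation}

Assume \eqref{eq:event}, and let $a$ be supported on $S$ with $\Rad(a)\le1$. Rounding the coordinates towards zero to multiples of $1/N$ changes $\|f_a\|$ by at most $1$, so we assume that this has been done. Let $x^*$ be a norming functional for $f_a$ and put $\mu_i=a_ix^*(x_i)\le1$. List the set $I=\{i:\mu_i>0\}$ in non-increasing order of $\mu_i$, and let $\mu_k^*$ be the $k$-th value. Then $\|f_a\|\le\sum_k\mu_k^*$.

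We construct restrictions $v^u\in V_u$ of $a$, starting from $v^0=0$. Given $v^u$, stop if $|I|<5m_u$. Otherwise consider the first $5m_u$ elements of $I$. At most $u\le m_u$ of them lie in the support of $v^u$, and fewer than $3m_u$ lie in $L_{v^u}$. At least $m_u$ elements remain. By \eqref{eq:list}, one of them satisfies
\begin{equation}\label{eq:choice}
|a_i\psi_{v^u}(x_i)|\le\frac{T_sN^{-\eps/(2s')}}{m_u}\|\psi_{v^u}\|.
\end{equation}
Set $v^{u+1}=v^u+a_ie_i$, and note that $\mu_i\ge\mu^*_{5h(u+1)}$.

Suppose that the construction stops at $v^n$, so that $n\le N$ and $|I|<5h(n+1)$. Put $M=\max_{u\le n}\|f_{v^u}\|$. Cutting $I$ into consecutive blocks of length $5h$,
\begin{equation}\label{eq:blocks}
\|f_a\|\le5h\Big(1+\sum_{u=1}^n\mu^*_{5hu}\Big)\le5h\big(1+x^*(f_{v^n})\big)\le5h(1+M).
\end{equation}
On the other hand, $\Rad(v^u)\le1$ for every $u$. By \eqref{eq:Phi}, \eqref{eq:step} and \eqref{eq:choice},
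$$
M^2\le b^2+\kappa_0T_s(1+M)\cdot\eps(1+\log N)N^{-\eps/(2s')}.
$$
Since $te^{-t/(2s')}\le s'$ for $t\ge0$, we have $\eps(1+\log N)N^{-\eps/(2s')}\le1+s'$. Hence $M\le C(X,s)$. As $h\le5/\eps$, \eqref{eq:blocks} completes the proof.
\endproof

\subsection{Optimality}

The power of $K$ in Theorem C is the best possible. Let $X=\ell_s$, with unit vectors $e_0,e_1,\dots$, and let $2\le K\le N^{1/s'}$. Put $\lambda=KN^{-1/s'}/2$ and $x_i=e_i+\lambda e_0$ for $1\le i\le N$. Then $\Rad(a)\ge\|a\|_s$ and $\|\sum a_ix_i\|\le(1+K/2)\|a\|_s$, so \eqref{eq:K} holds. For any set $S$ of cardinality $m$,
$$
\Big\|\sum_{i\in S}x_i\Big\|\ge\lambda m,\qquad\Rad(1_S)\le m^{1/s}+\lambda\sqrt m\le2m^{1/s}.
$$
If the one-sided estimate holds on $S$ with a constant $C$, it follows that $m\le(4C)^{s'}NK^{-s'}$.

For a random set, the factor $N^{-\eps}$ cannot be dropped either. Take $N/d$ orthonormal vectors and repeat each of them $d$ times, so that $K=\sqrt d$. Fix $d$, let $N\to\infty$, and select with probability $K^{-2}$. With probability tending to $1$, all the copies of some vector are selected, and the constant remains $\sqrt d$.

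\section{Applications}\label{sec:app}

\subsection{Square function estimates in $L_p$}

In $L_p$, $1<p<\infty$, the Khintchine and Kahane inequalities show that $\Rad(a)$ is equivalent to the norm of the square function. Combining this with Theorem A and \eqref{eq:Lp}, and noting that normalization does not affect unconditionality, we obtain the following.

\begin{Corollary}
Let $1<p<\infty$ and let $(f_i)_{i\ge1}$ be a basic sequence in $L_p$. There are indices $n_1<n_2<\cdots$ with $n_k\le Ck^C$ such that, for every finitely supported $a$,
$$
c_p\Big\|\Big(\sum_ka_k^2f_{n_k}^2\Big)^{1/2}\Big\|_p\le\Big\|\sum_ka_kf_{n_k}\Big\|_p\le C_p\Big\|\Big(\sum_ka_k^2f_{n_k}^2\Big)^{1/2}\Big\|_p .
$$
Here $c_p$ and $C_p$ depend only on $p$, and $C$ depends only on $p$ and the basis constant.
\end{Corollary}

Since $L_p$ has type $2$ for $p\ge2$, Theorem C takes the following form.

\begin{Corollary}\label{cor:Lp}
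Let $2\le p<\infty$, $0<\eps<1$, $K\ge1$ and $N\ge2$. Suppose that the nonzero functions $f_1,\dots,f_N\in L_p$ satisfy
$$
\Big\|\sum_ia_if_i\Big\|_p\le K\Big\|\Big(\sum_ia_i^2f_i^2\Big)^{1/2}\Big\|_p\qquad\text{for every }a\in\R^N.
$$
Select each function independently with probability $c_pN^{-\eps}K^{-2}$. With probability at least $1-1/N$, the selected functions satisfy the same inequality with $C_p/\eps$ in place of $K$.
\end{Corollary}

For a uniformly bounded orthonormal system one may take $K$ of order $N^{1/2-1/p}$, and the norm of the square function is equivalent to $\|a\|_2$. Corollary \ref{cor:Lp} then gives $\Lambda(p)$ subsystems of size of order $N^{2/p-\eps}$. In that case it falls short of Bourgain's theorem by the factor $N^\eps$. Its advantage is that it applies to arbitrary functions, for which the square function can be far smaller than $(\sum a_i^2\|f_i\|_p^2)^{1/2}$.

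\subsection{Partitions into unconditional sequences}

Condition \eqref{eq:weak} passes to subsets, so Theorem \ref{thm:main} can be applied repeatedly.

\begin{Corollary}
Let $X$ be a UMD space and let $\eps>0$. Any $N$ unit vectors in $X$ that satisfy \eqref{eq:weak} can be partitioned into at most $CN^{1-c/r}$ sets, each of which is $(\beta(X)+\eps)$-unconditional. Here $c=c(X,\eps)$ and $C=C(X,\eps,r,K)$.
\end{Corollary}

\proof Put $\gamma=c/r\le1/20$. As long as $m\ge n_0$ vectors remain, Theorem \ref{thm:main} removes an unconditional set of at least $m^\gamma$ of them. The number of steps during which $2^j\le m<2^{j+1}$ is at most $2^{j(1-\gamma)}+1$. Sum over $j\le\log_2N$, and split the remaining vectors, fewer than $n_0$, into singletons.
\endproof

\end{document}
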